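# Complete Graphical Characterization of Identification Formulas in Causal Graphs with Hidden Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient graphical criterion for a formula, built from probabilities by arbitrarily nested products, quotients and summations, to equal a causal effect in a directed acyclic graph (DAG) with hidden variables. The formula is turned into a network of copies of the DAG, and two deletion rules are applied. Two formulas agree in every model exactly when the resulting networks are isomorphic. Verifying an identification formula is therefore decidable. We show that it is polynomially equivalent to graph isomorphism, and so takes quasi-polynomial time. We also show that the do-calculus derives every valid identity between such formulas, and we extend the criterion to Markov equivalence classes.

**Keywords:** causal effects, identification, verification, do-calculus, latent variables

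## 1 Introduction

An identifiable causal effect can usually be written in many ways. Different formulas need different measurements and give estimators of different precision, and a formula derived for one graph is often reused in another. One therefore wants to know whether a particular formula is correct. Complete identification algorithms (Tian and Pearl, 2002; Shpitser and Pearl, 2006; Huang and Valtorta, 2006) do not decide this. They return one formula and say nothing about the others.

So far, the question has been answered for one shape of formula at a time. For covariate adjustment, complete criteria were given by Shpitser et al. (2010) for DAGs and by van der Zander et al. (2014) for maximal ancestral graphs (MAGs). Perković et al. (2018) gave a single criterion that also covers their Markov equivalence classes, represented by CPDAGs and PAGs. For the front-door formula, Wu and Robeva (2026) weakened the sufficient condition of Pearl (1995), and a necessary and sufficient condition appeared only recently (arXiv:2612.17270).

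Freni et al. (2026) posed the general question as the *verification problem*. They show that searching for a do-calculus derivation need not terminate, and they raise the possibility that derivability is undecidable, as related problems in probabilistic logic are (Ibeling et al., 2024). They give a randomized test that is almost surely correct within a parametric family. Tikka (2026) gives a sufficient condition for formulas that come with a derivation, and Tikka and Karvanen (2017) give simplification procedures. Table 1 compares the criteria.

| Criterion | Formulas | Guarantee |
|---|---|---|
| Perković et al. (2018) | adjustment | ⇔ |
| arXiv:2612.17270 | front-door | ⇔ |
| Tikka (2026) | given with a derivation | ⇒ |
| Freni et al. (2026) | general | within a parametric family |
| **Reduction criterion** | **general** | **⇔** |

*Table 1: Criteria for the validity of a formula (⇒ sound, ⇔ sound and complete).*

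This paper solves the verification problem for nonparametric models under the usual positivity assumption. Theorem 4 gives a sound and complete criterion for the equality of any two formulas in a DAG with hidden variables. Theorem 9 extends it to identification in CPDAGs, MAGs and PAGs, and Theorem 11 determines the complexity. Theorem 12 shows that the do-calculus derives *every* valid identity. The classical completeness theorems show only that it derives *some* formula for each identifiable effect.

The main work is the completeness proof. Without quotients, it is essentially the classical independence of homomorphism counts (Lovász, 1967; Erdős et al., 1979). Quotients nested inside summations are the obstacle. We handle them by giving states complex weights and recovering the denominators of a formula from the poles of its derivatives.

Our formulas may not contain additions or subtractions inside a divisor. Validity always refers to all state spaces, so identities that hold only for binary variables count as invalid.

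## 2 Preliminaries

**Graphs.** Throughout, $\mathcal D$ is a DAG whose node set $\mathbf V$ consists of observed nodes $\mathbf O$ and hidden nodes. We write $\operatorname{Pa}(\mathbf C)$ for the union of the parent sets of the nodes in $\mathbf C$. For CPDAGs, MAGs and PAGs we follow Perković et al. (2018). In particular, there are no hidden selection variables.

**Models.** A *model* gives each node $V$ a finite nonempty state space and a strictly positive Markov kernel $k_V(v\mid\mathbf{pa})$. General state spaces are covered by Lemma 6. For disjoint $\mathbf X,\mathbf Y\subseteq\mathbf O$,
$$f(\mathbf y\mid do(\mathbf x))=\sum_{\mathbf v\setminus(\mathbf x\cup\mathbf y)}\ \prod_{V\notin\mathbf X}k_V(v\mid\mathbf{pa}).\tag{1}$$

**Formulas.** Each node $V$ has infinitely many *variables* $v,v',\dots$, which range over its states. A *term* is an expression $f(\mathbf y\mid do(\mathbf x))$ with one variable for each node of $\mathbf X\cup\mathbf Y$. *Formulas* are built from terms by products, quotients and summation over variables of observed nodes. Conditional probabilities abbreviate quotients. A formula is *observational* if all its terms have $\mathbf X=\emptyset$.

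**Validity.** An identity $\varphi=\psi$ is *valid* in $\mathcal D$ if it holds in every model, for all values of the free variables. An observational formula $\varphi$ *identifies* $f(\mathbf y\mid do(\mathbf x))$ if $\varphi=f(\mathbf y\mid do(\mathbf x))$ is valid. The formula may have further free variables, which serve as arbitrary reference values.

## 3 The Reduction Criterion

Substituting (1) into a formula produces copies of parts of $\mathcal D$, glued along shared variables. The next definition, which is recursive, records this structure.

**Definition 1 (Network).** A *primitive* is a symbol $k_V(v\mid\mathbf{pa})$, whose *arguments* are one variable for $V$ and one for each parent of $V$. A *network* is an expression
$$N=\sum_{\mathbf b}M.$$
Here $\mathbf b$ is a finite, possibly empty, set of *bound* variables, and $M$ is a finite product of integer powers of primitives and negative powers of atoms. These primitives and atoms are the *factors* of $N$, and the atoms are its *denominators*. The *arguments* of $N$ are the arguments of its factors that are not bound.

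Join two variables if they are arguments of a common factor. An *atom* is a network in which $\mathbf b$ is nonempty and connected, and every factor has a bound argument.

We identify *isomorphic* networks, that is, networks that differ only in the names of bound variables and the order of factors, at any level of nesting. Equal factors are collected, and factors with exponent zero are dropped.

For nonempty $\mathbf c\subseteq\mathbf b$, the *piece* $N_{\mathbf c}$ is the sum over $\mathbf c$ of the product of all factors, with their exponents, that have an argument in $\mathbf c$. The *components* of $N$ are the pieces given by the connected components of $\mathbf b$. They are atoms. A factor is *free* if it has no bound argument. Thus $N$ is the product of its components and its free factors.

**Definition 2 (Reduction rules).**

- **(Barren variable)** If a bound variable $v$ occurs in just one factor, and this factor is $k_V(v\mid\cdot)$ with exponent $1$, delete $v$ and the factor.
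- **(Cancellation)** If a piece $N_{\mathbf c}$ equals a denominator $g$ of $N$, delete $\mathbf c$, the factors of $N_{\mathbf c}$, and one power of $1/g$.

A network is *reduced* if neither rule applies to it and all its denominators are reduced.

The first rule is the barren node removal of Shachter (1986). Each rule deletes a bound variable, so reduction terminates.

**Definition 3 (Reduction criterion).** The reduced network $[\varphi]$ of a formula $\varphi$ is built from the inside out. After each of the following steps, the rules are applied for as long as possible.

1. A term is replaced by the network (1).
2. A product of networks is *merged*: their bound variables are renamed apart, and all bound variables and factors are put into one network.
3. A summation adds its variable to the bound variables.
4. To invert a network, make each component a denominator, invert the free primitives, and merge the result with the former free denominators.

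Two formulas satisfy the *reduction criterion* in $\mathcal D$ if $[\varphi]=[\psi]$.

Our main result follows. Its proof also shows that $[\varphi]$ does not depend on the order in which the rules are applied.

**Theorem 4.** *An identity $\varphi=\psi$ is valid in $\mathcal D$ if and only if $[\varphi]=[\psi]$. In particular, an observational formula $\varphi$ identifies $f(\mathbf y\mid do(\mathbf x))$ if and only if $[\varphi]=[f(\mathbf y\mid do(\mathbf x))]$.*

Additions and subtractions outside divisors, which occur for instance in doubly robust formulas, can be expanded and handled by the next corollary.

**Corollary 5.** *For real $c_j$, the function $\sum_jc_j\varphi_j$ vanishes in every model if and only if, for every network $N$, the $c_j$ with $[\varphi_j]=N$ add up to zero.*

### 3.1 Examples

We omit the subscripts of the kernels.

**Example 1.** Let $\mathcal D$ consist of $X\to M\to Y$ and $X\leftarrow U\to Y$, with $U$ hidden. Then $[f(m\mid x)]=k(m\mid x)$, and
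$$[f(y\mid x',m)f(x')]=\sum_u k(u)k(x'\mid u)k(y\mid m,u).$$
Summing over $x'$ makes $x'$ barren. The front-door formula therefore reduces to $\sum_{m,u}k(m\mid x)k(u)k(y\mid m,u)$, which is $[f(y\mid do(x))]$. In contrast, $[f(y\mid x)]$ keeps the denominator $\sum_uk(u)k(x\mid u)$, so $f(y\mid x)$ does not identify the effect.

**Example 2.** Let $\mathcal D$ be $Y\leftarrow X\to Z$, and put $g(y)=\sum_xk(x)k(y\mid x)$. The formula $\sum_{x,y}f(x)f(y\mid x)f(x'\mid y)$ gives
$$\sum_{x,y}\frac{k(x)k(y\mid x)\,k(x')k(y\mid x')}{g(y)}.$$
The piece at $\{x\}$ cancels against $g(y)$. Then $y$ is barren, and $k(x')$ remains.

**Example 3.** In the same DAG, consider
$$\sum_{y,x'',z}f(y\mid x)f(x''\mid y)f(z\mid x'')f(x'\mid z)=\sum_{z,x'',y}f(z\mid x)f(x''\mid z)f(y\mid x'')f(x'\mid y).$$
This says that two Markov kernels on $X$ with the same stationary law commute. It holds whenever $X$ is binary, and whenever $(X,Y,Z)$ is trivariate Gaussian. Tests on such models therefore accept it. But $x$ is joined to a variable of $Y$ in the left reduced network, and to a variable of $Z$ in the right one. By Theorem 4, the identity is not valid.

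### 3.2 Proof of Theorem 4

**Lemma 6 (Soundness).** *The formula $\varphi$ and the network $[\varphi]$ agree in every model. They also agree almost everywhere for kernel densities with respect to arbitrary $\sigma$-finite measures, provided that every subformula of $\varphi$ is positive and finite almost everywhere.*

**Proof.** Merging, splitting into components and summing out a piece are instances of Tonelli's theorem. The first rule is the normalization of $k_V$. Inversion and cancellation require the inverted factors to be positive and finite almost everywhere. Each such factor arose as a component or free factor of the network of a subformula, so it inherits this property. ∎

Call a network *weakly reduced* if the cancellation rule does not apply at any level of nesting. A *monomial* is a formal product of integer powers of distinct primitives and atoms.

**Lemma 7.** *Merging the atoms with positive exponents is a bijection from monomials in primitives and reduced atoms to reduced networks. The same holds with "weakly reduced" in both places.*

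**Proof.** The inverse map splits a network into components and free factors. It remains to see that a merged monomial admits no reduction step. A barren variable would already be barren in its atom. A piece that equals a denominator $g$ is connected, so it lies within one component $a$. If it is all of $a$, then $a$ has both a positive and a negative exponent in the monomial, which is impossible. Otherwise $g$ has an argument that is bound in $a$. Then $g$ is a denominator of $a$, and cancellation applies to $a$. ∎

The core of the proof concerns primitives that are not normalized. We write these as *tables* $\theta_V$. The following theorem is proved in Appendix A.

**Theorem 8 (Independence).** *Two distinct weakly reduced networks take different values for some finite state spaces, some positive tables and some values of their arguments.*

**Proof of Theorem 4.** By Lemmas 6 and 7, it suffices to show that no nontrivial monomial in primitives and reduced atoms equals $1$ in every model. Any positive tables define a model by $k_V=\theta_V/n_V$, where $n_V=\sum_v\theta_V$. Call the atoms $n_V(\mathbf{pa})$ *normalizers*.

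For every primitive or reduced atom $a$, we construct a table or weakly reduced atom $a^*$ such that:

- $a^*$ has the same arguments as $a$ and is not a normalizer;
- $a$ equals $a^*$ times a monomial in normalizers whose arguments are arguments of $a$;
- the map $a\mapsto a^*$ is injective.

Put $k_V^*=\theta_V$. For $a=\sum_{\mathbf b}M$, star every factor recursively and collect the resulting normalizers. Move those without a bound argument out of the sum. Of the rest, keep those with negative exponents as denominators, and merge in those with positive exponents. The result is an atom $a^*$.

The merging creates new bound variables, each of which is barren. No variable in $\mathbf b$ is barren, since $a$ is reduced. Hence $a^*$ is not a normalizer. Also, $a$ is recovered from $a^*$ by deleting the barren variables and the normalizer denominators, and then removing the stars. This gives injectivity.

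To see that $a^*$ is weakly reduced, suppose that a piece $a^*_{\mathbf c}$ equals a denominator. If this denominator is a normalizer, then $\mathbf c$ is a single new variable. That normalizer had a positive exponent, so it is not a denominator. Otherwise the piece equals $d^*$ for a denominator $d$ of $a$. Then it has no new variable among its arguments, and the recovery operation gives $a_{\mathbf c\cap\mathbf b}=d$. This contradicts that $a$ is reduced.

A nontrivial monomial $\prod a^{m_a}$ thus equals $\prod(a^*)^{m_a}$ times a monomial in normalizers. This is again a nontrivial monomial. By Lemma 7 and Theorem 8, it is not identically $1$. ∎

**Proof of Corollary 5.** The product of two models has the product state spaces and the product kernels. Every formula is multiplicative under this operation. By Dedekind's lemma, distinct homomorphisms from a monoid to $\mathbb C^\times$ are linearly independent. Now apply Theorem 4. ∎

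## 4 Verifying Formulas in Markov Equivalence Classes

A CPDAG represents the DAGs in its class. A MAG represents all DAGs with hidden nodes that have this MAG, and a PAG represents all DAGs represented by a MAG in its class. A formula identifies an effect in such a graph $\mathcal G$ if it does so in every represented DAG.

We choose one represented DAG $\mathcal D_{\mathcal G}$. For a CPDAG, take any member of the class. For a MAG, replace each bidirected edge by a hidden common parent (Richardson and Spirtes, 2002). For a PAG, do this with any MAG in the class.

**Theorem 9.** *Let $\mathcal G$ be a CPDAG, MAG or PAG. An observational formula $\varphi$ identifies $f(\mathbf y\mid do(\mathbf x))$ in $\mathcal G$ if and only if both of the following hold.*

- **(Identifiability)** *Some observational formula identifies this effect in $\mathcal G$.*
- **(Reduction)** *$[\varphi]=[f(\mathbf y\mid do(\mathbf x))]$ in $\mathcal D_{\mathcal G}$.*

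The first condition does not involve $\varphi$, and it plays the role that amenability plays for adjustment. It is the identification problem solved by Perković (2020), Jaber et al. (2022) and Chen and Mooij (2026).

The theorem rests on the next lemma, proved in Appendix B. The lemma needs more than Markov equivalence, because hidden variables induce equality constraints other than conditional independences.

**Lemma 10.** *An identity between observational formulas that is valid in $\mathcal D_{\mathcal G}$ is valid in every DAG represented by $\mathcal G$.*

**Proof of Theorem 9.** Both conditions are necessary, the second by Theorem 4. Conversely, let $\psi$ identify the effect in $\mathcal G$. By the second condition, $\varphi=\psi$ is valid in $\mathcal D_{\mathcal G}$. By Lemma 10, it is valid in every represented DAG. ∎

### 4.1 Implementation

The input consists of a DAG and formulas written as strings.

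**Theorem 11.**

1. *Validity can be decided in polynomial time with an oracle for graph isomorphism, and hence in quasi-polynomial time.*
2. *Graph isomorphism reduces in polynomial time to deciding whether a formula identifies $f(y\mid do(x))$ in the DAG $X\to Y$.*
3. *If no divisor in $\varphi$ contains a summation sign, then whether $\varphi$ identifies a given effect can be decided in polynomial time.*

The third part covers the adjustment formula, the front-door formula, the g-formula and inverse probability weighting.

**Proof.** (1) Expanding the terms gives polynomially many bound variables and primitives. No later step increases their total number, counted with multiplicity over all levels of nesting. So the rules are applied polynomially often.

If $N_{\mathbf c}$ equals a denominator $g$, then $\mathbf c$ is a connected component of the set of bound variables that are not arguments of $g$. So there are polynomially many candidates for cancellation.

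To compare two networks, encode each as a coloured directed graph, with a vertex for each variable and for each occurrence of a network or primitive. A network points to its factors and bound variables, and a primitive points to its arguments. Colours record the nodes of $\mathcal D$, the exponents and the names of the outermost arguments. Isomorphism of these graphs is decidable in quasi-polynomial time (Babai, 2016).

(2) For a simple graph $H$, take a variable $x_i$ for each vertex and $y_e$ for each edge. Let $\varphi_H$ be the sum of $\prod_e\prod_{i\in e}f(y_e\mid x_i)$ over all these variables. Its network has no denominator and no barren variable, and it is the incidence graph of $H$. By Theorem 4, the formula $f(y\mid x)\varphi_H/\varphi_{H'}$ identifies the effect exactly when $H\cong H'$.

(3) Here every denominator is a component of the reduced network of a term. Such components, and the network of the target, have no denominators and at most one variable per node. Every isomorphism test thus has at most one candidate bijection. ∎

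## 5 Relationship to the Do-calculus

In this section hidden nodes have no parents, as in a causal diagram with bidirected edges. An identity is *derivable* if it follows by substituting equals for equals from:

- **(C1)** the laws of a commutative group for products and quotients, with $f(\emptyset\mid do(\mathbf x))=1$;
- **(C2)** renaming bound variables, exchanging summations, and $\sum_v\varphi\psi=\varphi\sum_v\psi$ when $v$ is not free in $\varphi$;
- **(C3)** marginalization, $\sum_vf(v,\mathbf y\mid do(\mathbf x))=f(\mathbf y\mid do(\mathbf x))$;
- **(C4)** the three rules of the do-calculus for $\mathcal D$ (Pearl, 1995).

Only observed variables occur in a derivation.

**Theorem 12.** *An identity between formulas is valid in $\mathcal D$ if and only if it is derivable. In particular, derivability is decidable.*

The proof is in Appendix C. Kivva et al. (2026) show that the do-calculus is incomplete for identification from arbitrary collections of distributions. There is no conflict, because their example is identified by no rational formula.

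## 6 Discussion

A single pair of deletion rules characterizes all valid identification formulas, so a new shape of formula no longer needs its own completeness proof. Since both sides of an identity are arbitrary, the criterion also verifies equality constraints and formulas that combine observational and experimental data.

Two questions remain open. The first is whether validity stays decidable when divisors may contain additions. The second is how to find, among the valid formulas, one that is shortest or gives the most efficient estimator.

## Appendix A: Proofs for Section 3

We prove Theorem 8. In this appendix, primitives are tables and all atoms are weakly reduced. We use Lemma 7 to pass between monomials and networks.

### A.1 Structures, Products and Derivatives

A *structure* consists of finite nonempty state spaces, a complex *weight* for each state, tables with nonzero complex entries, and an assignment of a state to each variable. Every sum over states is now weighted. A structure is *positive* if all its weights and entries are positive.

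For fixed state spaces and a fixed assignment, a network is a rational function of the weights and entries. A rational function is *regular* at a point if it is a quotient of polynomials whose denominator is nonzero there.

A state of positive integer weight $m$ acts like $m$ identical states. So two networks that agree for unit weights and all positive tables also agree for positive integer weights, and hence as rational functions. We then say that they are *equal as functions*.

The product $A\otimes B$ of two structures takes Cartesian products of the state spaces, multiplies weights and entries, and pairs the assignments. Every network satisfies $N(A\otimes B)=N(A)N(B)$. By Dedekind's lemma, networks $N_1,\dots,N_m$ that differ as functions are linearly independent on positive structures. So there are positive $B_1,\dots,B_m$ for which the matrix $(N_j(B_i))$ is invertible. If $\Phi=\sum_jc_jN_j$ with all $c_j\ne0$, it follows that
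$$N_j(A)=\sum_i\lambda_{ji}\,\Phi(A\otimes B_i)\tag{2}$$
for constants $\lambda_{ji}$ that do not depend on $A$.

For a new variable $z$, let $\partial_z$ be the derivative with respect to the weight of the state assigned to $z$. If $N=\sum_{\mathbf b}M$ has denominators $g$ with exponents $-m_g$, then
$$\partial_zN=\sum_{b}\Big(\sum_{\mathbf b\setminus\{b\}}M[b:=z]\Big)-\sum_g m_g\Big(\sum_{\mathbf b}M\,\frac{\partial_zg}{g}\Big),$$
where $b$ runs over the bound variables that belong to the same node as $z$. Expanding $\partial_zg$ recursively and merging gives a signed sum of networks, which we call *summands*. Those from the first sum are *outer* and have coefficient $+1$. The others are *inner*.

**Lemma 13.** *Let $N$ be weakly reduced, and let $T$ be a summand of $\partial_zN$.*

1. *Every argument of $N$ is an argument of $T$. The denominators of $T$ are renamed copies of denominators of $N$ or of atoms nested in them.*
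2. *If $N$ is an atom, then $z$ and the bound variables of $T$ form a connected set, which contains an argument of every factor of $T$.*
3. *An outer summand has one bound variable fewer than $N$. An inner summand has at least as many as $N$.*
4. *$T$ is weakly reduced.*

**Proof.** All claims are immediate for outer summands, whose pieces are renamed pieces of $N$. For inner summands we use induction on the depth of nesting. Write $T=\sum_{\mathbf b\cup\mathbf b'}MM'/g$, where $T'=\sum_{\mathbf b'}M'$ is a summand of $\partial_zg$. Put $\mathbf b^+=\mathbf b'\cup\{z\}$.

By induction, $\mathbf b^+$ is connected, every factor of $M'$ has an argument in $\mathbf b^+$, and every argument of $g$ occurs in $M'$. No factor of $M$ has an argument in $\mathbf b^+$, so no factors of $M$ and $M'$ coincide. Claims 1–3 follow.

For claim 4, suppose that a piece $T_{\mathbf c}$ equals a denominator $d$ of $T$.

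First let $\mathbf c$ contain an argument of $g$. Then $g$ is nested in $d$. So $d$ comes from $M$ and has no argument in $\mathbf b^+$. But some factor of $M'$ belongs to $T_{\mathbf c}$. Its arguments in $\mathbf b^+$ must lie in $\mathbf c$, and by connectedness so must all of $\mathbf b^+$. This is impossible, since $z$ is not bound.

Otherwise, connectedness of $\mathbf c$ gives $\mathbf c\subseteq\mathbf b$ or $\mathbf c\subseteq\mathbf b'$. In the first case, $d=N_{\mathbf c}$ has no argument in $\mathbf b^+$, so it is a denominator of $N$. In the second case, $d=T'_{\mathbf c}$ has an argument in $\mathbf b^+$, so it is a denominator of $T'$. Both contradict weak reducedness. ∎

### A.2 The Induction

The *type* of an atom is its class under injective renaming of its arguments. For a representative $g$ of a type, we write $g(t)$ for the substitution of a list $t$ of variables or states. A list $\Gamma=(g_1,\dots,g_m)$ of distinct types is *admissible* if, for each $j$:

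- the denominators of $g_j$ have types among $g_1,\dots,g_{j-1}$;
- if $t$ repeats a variable, then $g_j(t)$ equals, as a function, a monomial in tables and atoms of types among $g_1,\dots,g_{j-1}$.

**Lemma 14.** *Every finite set of types is contained in an admissible list.*

**Proof.** Let $\beta(g)$ count the bound variables of $g$ at all levels, with multiplicity. Rank types lexicographically by $\beta$ and then by the number of arguments. Denominators of $g$ have smaller $\beta$.

If $t$ has a repetition, process the expression $g(t)$ as in Definition 3, using cancellation only. This does not increase the total number of bound variables. So every atom of the resulting monomial has $\beta\le\beta(g)$ and fewer arguments than $g$.

Each type thus requires finitely many types of smaller rank. By König's lemma, the closure under these requirements is finite. List it in order of rank. ∎

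Fix an admissible $\Gamma$. A *$\Gamma$-atom* is an atom whose denominators have types in $\Gamma$. It is *proper* if its own type is not in $\Gamma$. A structure is *$\Gamma$-nonsingular* if $g_1,\dots,g_m$, evaluated in this order, are nonzero at all lists of states.

Positive structures are nonsingular, and so are products of nonsingular structures. For fixed state spaces, the nonsingular structures form a set $\{\delta\ne0\}$ for some polynomial $\delta$. Every $\Gamma$-atom lies in the polynomial ring with $\delta$ inverted, and this ring has unique factorization.

We prove the following two statements together, by induction on the length of $\Gamma$.

- **I($\Gamma$):** Distinct monomials in tables and $\Gamma$-atoms differ as functions.
- **Z($\Gamma$):** Every proper $\Gamma$-atom vanishes in some $\Gamma$-nonsingular structure.

By Lemma 14, the statements I($\Gamma$) imply Theorem 8.

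**Base case.** Let $\Gamma$ be empty. For Z, set all weights to zero. For I, clear the free denominators, and suppose that two networks $F,F'$ without denominators are equal as functions. Let $F$ have $n$ bound variables and $F'$ at most $n$. Take new variables $z_1,\dots,z_n$ that match the nodes of the bound variables of $F$, and apply $\partial_{z_1}\cdots\partial_{z_n}$.

Each side becomes a sum of monomials in tables, one for every node-preserving bijection from its bound variables to the $z_i$. Distinct such monomials are linearly independent, as one sees by assigning distinct states to distinct variables. So some monomial occurs on both sides, and $F=F'$.

From now on, assume I($\Gamma$) and Z($\Gamma$), and let $\Gamma'=(\Gamma,g)$ be admissible. "Nonsingular" means $\Gamma$-nonsingular.

### A.3 Isolating a Zero

**Lemma 15.** *Let $a$ be a proper $\Gamma$-atom, and let $h$ be a product of $\Gamma$-atoms other than $a$. There is a nonsingular structure in which $a=0$, $h\ne0$, and the derivative of $a$ with respect to some weight is nonzero.*

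**Proof.** We first ignore the derivative. Suppose that $h$ vanishes at every nonsingular zero of $a$. By Z($\Gamma$), there is such a zero $A_0$. Let $m$ be the order of vanishing of $a$ at $A_0$. It is finite, because $a$ is positive on positive structures.

Let $B$ be any positive structure. The map $A\mapsto A\otimes B$ is linear in the weights and entries, and $a(A\otimes B)=a(A)a(B)$. So $a$ vanishes to order at most $m$ at $A_0\otimes B$. Every prime factor of $a$ that vanishes at this point therefore has multiplicity at most $m$. By the Nullstellensatz, it also divides $h$. Hence $h^m/a$ is regular at $A_0\otimes B$.

Take new variables $z_1,\dots,z_n$ that match the bound variables of the network $h^m/a$. Then
$$\Phi=\partial_{z_1}\cdots\partial_{z_n}(h^m/a)$$
is also regular at every $A_0\otimes B$. Its summands are monomials in tables and $\Gamma$-atoms. By I($\Gamma$) and (2), every summand with nonzero total coefficient is regular at $A_0$.

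By Lemma 13, summands without bound variables arise only from $n$ outer steps, so their total coefficients are positive. Such a summand exists. It has the form $u/a$, where $u$ is a monomial in tables and atoms of types in $\Gamma$. Since $u(A_0)\ne0=a(A_0)$, it is not regular at $A_0$. This contradiction proves the claim without the derivative.

Now choose a new variable $z$ such that $\partial_za$ has an outer summand $T$. By Lemma 13, the total coefficient of $T$ is positive. All atoms of $T$ have $z$ as an argument, so they differ from $a$. By the first part, there is a nonsingular $A$ with $a=0$, $h\neq0$ and $T\ne0$. By (2), we have $\partial_za(A\otimes B)\ne0$ for some positive $B$. The structure $A\otimes B$ has the required properties. ∎

The next lemma controls $g$ at all lists of states, including those that no variable names.

**Lemma 16.** *Let $a$ and $h$ be as in Lemma 15, and let $\mathbf p$ be a finite set of variables that contains their arguments. There is a nonsingular structure $A^*$ such that:*

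1. *the variables of $\mathbf p$ are assigned distinct states of weight zero, which we also call $\mathbf p$;*
2. *$a=0$, $h\ne0$, and $a$ has a nonzero derivative with respect to some weight outside $\mathbf p$;*
3. *$g(\tau)\ne0$ for every list $\tau$ of states, unless $\tau$ is a list from $\mathbf p$ for which the atom $g(\tau)$ is $a$.*

**Proof.** Let $g$ have $r$ arguments, and let $\mathbf w$ consist of $r$ new variables per node. Multiply $h$ by all atoms $g(t)\ne a$, where $t$ is a list from $\mathbf p\cup\mathbf w$ without repetition. Apply Lemma 15 to this product to obtain a structure $A$.

As new states, take $\mathbf p$ together with $r+1$ copies of each state of $A$. Let $\rho$ send each copy to its original, and each member of $\mathbf p$ to its assigned state in $A$. Let $\mathcal X$ be the affine space of weights and tables on the new states, with weight zero on $\mathbf p$.

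Let $\mathcal T\subseteq\mathcal X$ consist of the points whose tables are pulled back along $\rho$, and in which the weights of the copies of each state add up to its weight in $A$. At such a point, a $\Gamma$-atom evaluated at $\tau$ has the value that it has in $A$ at $\rho(\tau)$. So $\mathcal T$ is an affine subspace of nonsingular structures that satisfy 1 and 2.

Since $\mathcal T$ is irreducible, some prime factor $\pi$ of $a$ on $\mathcal X$ vanishes on all of $\mathcal T$. We take $\pi$ to be an irreducible polynomial. The nonsingular part $\mathcal Z$ of $\{\pi=0\}$ is irreducible. It therefore suffices to show that each $g(\tau)$ in 3 is nonzero somewhere on $\mathcal Z$. A generic point of $\mathcal Z$ then serves as $A^*$.

If $\tau$ has a repetition, then $g(\tau)\ne0$ by admissibility. If $\tau$ is a list from $\mathbf p$, any point of $\mathcal T$ will do. In the remaining case, let $C\neq\emptyset$ be the set of states of $\tau$ outside $\mathbf p$, and let $\mathcal X_C$ be the subspace in which $C$ has weight zero. Since $|C|\le r$, there is a point $A_1\in\mathcal T\cap\mathcal X_C$.

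On $\mathcal X_C$, the function $a$ is not identically zero, because the remaining copies can have positive weights. It also does not depend on the table entries that involve $C$. Let $\pi_0$ be an irreducible factor of $\pi|_{\mathcal X_C}$ that vanishes at $A_1$. Since $\delta(A_1)\ne0$, the factor $\pi_0$ divides the numerator of $a|_{\mathcal X_C}$ in lowest terms. Hence $\pi_0$ does not depend on those entries either.

Redefine $\rho$ on $C$, sending its members to the states that $A$ assigns to distinct variables of $\mathbf w$. Pull the tables back along the new map, and keep the weights of $A_1$. The resulting point $A_2$ differs from $A_1$ only in entries that involve $C$, so $\pi(A_2)=0$. Since $C$ has weight zero, $A_2$ again reproduces the values of $A$. Thus $A_2\in\mathcal Z$, and $g(\tau)$ at $A_2$ equals $g(t)$ at $A$ for a list $t$ from $\mathbf p\cup\mathbf w$ without repetition. This list meets $\mathbf w$, so $g(t)$ is not the atom $a$, and its value is nonzero. ∎

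### A.4 The Inductive Step

Let $F$ be a monomial in tables and $\Gamma'$-atoms, with no negative power of an atom. An *anchor* of the network $F$ is a bound variable that is an argument of a denominator of type $g$.

Suppose that $F$ has at most $n$ anchors, where $n\ge1$, and consider a summand of $\partial_{z_1}\cdots\partial_{z_n}F$. Inner steps only raise the powers of existing denominators and add denominators with types in $\Gamma$. So $z_i$ is an argument of a denominator of type $g$ only if an outer step substituted $z_i$ for an anchor. This leaves two kinds of summands.

- In an *exposed* summand, every $z_i$ has replaced an anchor. The summand is then $F$ with its anchors renamed and unbound. It has coefficient $+1$, and it is a monomial in tables and $\Gamma$-atoms.
- Every other summand *misses* some $z_i$, meaning that $z_i$ is not an argument of any denominator of type $g$.

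Let $E$ be an exposed summand, and fix $i$. Choose a denominator $a$ of $E$ that has type $g$ and has $z_i$ as an argument. Let $h$ be the product of the other atoms of the monomial $E$, and let $\mathbf p$ contain all arguments of the networks under consideration. Lemma 16 gives a point $A^*$ in the space $\mathcal X$ of structures with weight zero on $\mathbf p$. Then:

(∗) *On $\mathcal X$, the function $E$ is not regular at $A^*$, while every summand that misses $z_i$ is regular there.*

Indeed, $E$ is a negative power of $a$ times a function that is regular and nonzero at $A^*$. For the second claim, note that on $\mathcal X$ all sums skip $\mathbf p$. So each denominator of type $g$ is evaluated at a list that either leaves $\mathbf p$ or avoids $z_i$. These values are nonzero at $A^*$.

Networks that are equal as functions are also equal on $\mathcal X$. This is because they are defined at the points with positive tables and positive weights outside $\mathbf p$, and these points are Zariski dense in $\mathcal X$. By (∗), an exposed summand therefore never equals a non-exposed summand as a function.

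**Proof of I($\Gamma'$).** Clear the free denominators, and suppose that $F$ and $F'$ are equal as functions. Let $F$ have $n$ anchors and $F'$ at most $n$. If $n=0$, apply I($\Gamma$).

Otherwise, choose $z_1,\dots,z_n$ to match the anchors of $F$, and differentiate $F-F'$. Group the summands by the function they define. By Dedekind's lemma, the coefficients in each group add up to zero. The group of an exposed summand $E$ of $F$ contains only exposed summands, and those from $F$ have coefficient $+1$. So it contains an exposed summand $E'$ of $F'$. By I($\Gamma$), we have $E=E'$ as networks. Binding $z_1,\dots,z_n$ again gives $F=F'$. ∎

**Proof of Z($\Gamma'$).** Let $e$ be a proper $\Gamma'$-atom. If $e$ has no anchor, apply Lemma 16 with $a=e$. Property 3 then has no exceptions, so $A^*$ is a $\Gamma'$-nonsingular zero of $e$.

Now let $e$ have $n\ge1$ anchors, and suppose that it has no $\Gamma'$-nonsingular zero. Put $\Phi=\partial_{z_1}\cdots\partial_{z_n}e$, with the $z_i$ matching the anchors. Choose an exposed summand $E$, and take $a$ and $A^*$ as in (∗).

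For a positive structure $B$, form $A^*\otimes B$. For each $z\in\mathbf p$, delete all states with first coordinate $z$ except the one assigned to $z$. The deleted states have weight zero, so no value changes. The resulting structure $A^*_B$ again has properties 1–3 of Lemma 16.

Work in the local ring at $A^*_B$, and let *all* weights vary, including those of $\mathbf p$. In this ring $a$ is prime, since its differential is nonzero. It is the only denominator in $e$ that vanishes at this point. Hence $e=a^mu$, where $m\in\mathbb Z$ and $u$ is regular and not divisible by $a$.

If $u$ vanished at $A^*_B$, it would have zeros arbitrarily close to this point at which $a\ne0$. These would be $\Gamma'$-nonsingular zeros of $e$. So $u(A_B^*)\ne0$.

Now restrict to weight zero on $\mathbf p$. There $e$ is regular at $A^*_B$, because every denominator of an atom has a bound argument. The restriction of $a$ vanishes at $A^*_B$, but not identically. It follows that $m\ge0$.

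Thus $e$ is regular at $A^*_B$ with all weights varying, and so is its derivative $\Phi$. This holds for every positive $B$. The total coefficient of $E$ in $\Phi$ is positive. By I($\Gamma'$) and (2), the function $E$ on $\mathcal X$ is then regular at $A^*$, contrary to (∗). ∎

This completes the induction and the proof of Theorem 8.

## Appendix B: Proofs for Section 4

**Proof of Lemma 10.** The DAGs represented by a CPDAG have the same observational distributions. So let $\mathcal G$ be a MAG or PAG, and fix the observed state spaces.

For an acyclic directed mixed graph $\mathcal H$ on $\mathbf O$, replace each bidirected edge by a hidden common parent. Let $\mathcal V(\mathcal H)$ be the Zariski closure of the observational distributions of this DAG. Say that a node set $\mathbf C$ *witnesses* a node set $\mathbf A$ if
$$\mathbf C\setminus\operatorname{Pa}(\mathbf C)\subseteq\mathbf A\subseteq\mathbf C\cup\operatorname{Pa}(\mathbf C).$$
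Let $\mathcal A(\mathcal H)$ be the family of sets witnessed by some nonempty $\mathbf C$ that is connected by bidirected edges. We use the following result of Evans (2018); see also Evans and Richardson (2019).

> The observational distributions of every DAG with latent projection $\mathcal H$ lie in $\mathcal V(\mathcal H)$. This variety is irreducible and has dimension $\sum_{\mathbf A\in\mathcal A(\mathcal H)}\prod_{V\in\mathbf A}(d_V-1)$, where $d_V$ is the number of states of $V$.

The family $\mathcal A(\mathcal H)$ is often defined through intrinsic sets, with the same result. To see this, start from $\mathbf O$, and repeatedly pass to the bidirected component containing $\mathbf C$ or delete a childless node outside $\mathbf C$. This ends in an intrinsic set that witnesses every set witnessed by $\mathbf C$.

If $\mathcal H$ is a subgraph of $\mathcal H'$, then $\mathcal V(\mathcal H)\subseteq\mathcal V(\mathcal H')$. By irreducibility, equality holds if also $\mathcal A(\mathcal H')\subseteq\mathcal A(\mathcal H)$. To prove such inclusions we use the following immediate observation.

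(†) *Let $\mathbf C'\subseteq\mathbf C$, and suppose that $\{E\}\cup\operatorname{Pa}(E)\subseteq\operatorname{Pa}(\mathbf C')$ for all $E\in\mathbf C\setminus\mathbf C'$. Then $\mathbf C'$ witnesses every set that $\mathbf C$ witnesses.*

On positive distributions, an identity between observational formulas is equivalent to a system of polynomial equations. The lemma therefore follows from two claims.

**Claim 1.** *If $\mathcal H$ has MAG $\mathcal M$, then $\mathcal V(\mathcal H)\subseteq\mathcal V(\mathcal M)$.*

An inducing path in $\mathcal H$ is a path on which every inner node is a collider and an ancestor of an endpoint. Two nodes are adjacent in $\mathcal M$ exactly when an inducing path joins them, and the edge is oriented according to ancestry. Every arrowhead of such an edge is also an arrowhead at that end of the path.

Form $\mathcal M^+$ by adding $U\leftrightarrow W$ to $\mathcal M$ whenever some inducing path has arrowheads at both $U$ and $W$. Then $\mathcal H$ is a subgraph of $\mathcal M^+$. Concatenating two inducing paths that collide at $E$, and removing loops, gives two properties of $\mathcal M^+$. If $E\to W$ and $E\leftrightarrow W$, then for $U\ne W$:

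- (a) $U\leftrightarrow E$ implies $U\leftrightarrow W$;
- (b) $U\to E$ implies $U\to W$.

Let $\mathbf C$ be bidirected-connected in $\mathcal M^+$. Choose $Z\in\mathbf C$ with no child in $\mathbf C$, and let $\mathbf C'$ be its bidirected component in $\mathcal M$ within $\mathbf C$. For $E\in\mathbf C\setminus\mathbf C'$, take a shortest bidirected path $E,E_1,\dots,E_k=Z$ of $\mathcal M^+$ within $\mathbf C$.

By (a) and the choice of $Z$, no $E_i$ is a parent of a neighbour on this path. So all its edges after the first are bidirected in $\mathcal M$, and $E_1\in\mathbf C'$. Since $E\notin\mathbf C'$, we have $E\to E_1$. By (b), every parent of $E$ is a parent of $E_1$. Now (†) gives $\mathcal A(\mathcal M^+)\subseteq\mathcal A(\mathcal M)$. Hence $\mathcal V(\mathcal H)\subseteq\mathcal V(\mathcal M^+)=\mathcal V(\mathcal M)$.

**Claim 2.** *Markov equivalent MAGs $\mathcal M$ and $\mathcal M'$ satisfy $\mathcal V(\mathcal M)=\mathcal V(\mathcal M')$.*

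Any two equivalent MAGs are joined by a sequence of equivalent MAGs in which each step changes one edge mark (Zhang and Spirtes, 2005). So assume that the only difference is $U\to W$ in $\mathcal M$ and $U\leftrightarrow W$ in $\mathcal M'$.

Suppose that a node $R\ne W$ starts a collider path into $U$ whose inner nodes are parents of $W$. Then $R$ is adjacent to $W$. Otherwise the two MAGs would disagree on an unshielded collider or on the collider status of $U$ on a discriminating path, which equivalent MAGs cannot do (Spirtes and Richardson, 1997). An edge $W\to R$ would create a directed or almost directed cycle in $\mathcal M$. Hence $R\to W$ or $R\leftrightarrow W$.

Let $\mathcal M^\cup$ contain the edges of both MAGs, and let a bidirected-connected set $\mathbf C$ witness $\mathbf A$ in $\mathcal M^\cup$. Suppose first that $U,W\in\mathbf C$. Let $\mathbf C'$ be the bidirected component of $W$ in $\mathbf C\setminus\{U\}$. Every $E\in\mathbf C\setminus\mathbf C'$ has a bidirected path to $U$ within $\mathbf C\setminus\mathbf C'$. Applying the previous paragraph along this path shows that $E\to W$. It then shows that each parent of $E$ is adjacent to $W$, and so is a parent of $W$. By (†), we may replace $\mathbf C$ by $\mathbf C'$.

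We can thus assume that $\mathbf C$ does not contain both $U$ and $W$. Then $\mathbf C$ is connected and witnesses $\mathbf A$ in $\mathcal M$. The same holds in $\mathcal M'$, except possibly when $W\in\mathbf C$ and $U\in\mathbf A$. In that case $\mathbf C\cup\{U\}$ is a connected witness in $\mathcal M'$. Hence $\mathcal V(\mathcal M)=\mathcal V(\mathcal M^\cup)=\mathcal V(\mathcal M')$. ∎

## Appendix C: Proofs for Section 5

**Proof of Theorem 12.** The rules are sound. For the converse we use the factors of Tian and Pearl (2002). For $\mathbf S\subseteq\mathbf O$, let $Q[\mathbf S]$ be the term for $\mathbf S$ under intervention on its observed parents outside $\mathbf S$. The *districts* of $\mathbf S$ are its components under the relation of sharing a hidden parent. The following identities are derivable (Huang and Valtorta, 2006).

- **(Q1)** $f(\mathbf y\mid do(\mathbf x))=\sum_{\mathbf o\setminus(\mathbf x\cup\mathbf y)}Q[\mathbf O\setminus\mathbf X]$.
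- **(Q2)** $\sum_vQ[\mathbf S]=Q[\mathbf S\setminus\{V\}]$ if $V\in\mathbf S$ has no child in $\mathbf S$.
- **(Q3)** $Q[\mathbf S]=\prod_jQ[\mathbf S_j]$, where the $\mathbf S_j$ are the districts of $\mathbf S$.

The first two follow from (C3) and Rule 3. For the third, let $V\in\mathbf S_1$ be last in a topological order of $\mathbf S$. Rules 2 and 3 give $Q[\mathbf S]/Q[\mathbf S\setminus\{V\}]=Q[\mathbf S_1]/Q[\mathbf S_1\setminus\{V\}]$, and induction on $|\mathbf S|$ applies.

A *block* is a copy of the network $[Q[\mathbf S]]$, where $\mathbf S$ is a single district. Its bound variables are hidden and its arguments are observed. If $V$ has no hidden parent, the primitive $k_V$ is itself a block.

Compute $[\varphi]$, deleting hidden barren variables as soon as they appear. We claim that every network that arises is a sum, over observed variables, of a product of blocks, inverted primitive blocks and denominators. Distinct blocks share no hidden variable, and denominators have observed arguments and are again of this form. Reading each block as its term $Q[\mathbf S]$ turns such a network into a formula. We also claim that each step changes this formula by a derivable identity.

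For terms, both claims follow from (Q1) and (Q3). Merging, summation and inversion preserve the form, and they are instances of (C1) and (C2).

An observed barren variable occurs in a single block, in which its node has no child. We move its summation to that block by (C2), and then apply (Q2) and (Q3).

A piece that equals a denominator has only observed arguments. So if it contains one factor of a block, it contains the whole block. We move its summations inward by (C2), and cancel by (C1).

Thus $\varphi$ is derivably equal to the formula read from $[\varphi]$. An isomorphism of networks maps blocks to blocks, so isomorphic networks give formulas that are equal by (C1) and (C2). If $\varphi=\psi$ is valid, then $[\varphi]=[\psi]$ by Theorem 4, and the identity is derivable. ∎
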